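\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[left=2.5cm, right=2.5cm, top=2.5cm, bottom=3cm]{geometry}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand\mm{\mathrm{m}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aff}{Aff}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{entcrit}{Entropy criterion}
\newtheorem*{transience}{Transience in dimension three}
\newtheorem*{kronecker}{Kronecker's theorem in several variables}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

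\title{Poisson boundary for the torsion-free Baumslag group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Erschler, Frisch and Rychnovsky that
every irreducible finite entropy random walk on the torsion-free Baumslag group
$B_2(\Z)$ has non-trivial Poisson boundary. The main point is that a signed sum
of widely spaced products $x^i(1+x)^j$ cannot vanish. We see this by
integrating the sum against a bump function on an arc of the unit circle where
$|1+x|<1$. No computation with polynomials and no divisibility argument is
needed. We also recover their theorem on the groups $G_3(p)$, and we use the
same integral to prove their conjecture that every irreducible polynomial which
is not a generalized cyclotomic has the spaced polynomial property.
\end{abstract}

\maketitle

\section{Introduction}

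Solvable linear groups provided the first examples of amenable groups on which
a simple random walk has non-trivial Poisson boundary. Kaimanovich and Vershik
\cite{KV} showed that this happens for the lamplighter group over $\Z^d$
exactly when $d\ge3$. Erschler \cite{E} proved that in these dimensions the
boundary is non-trivial for all non-degenerate measures of finite entropy. She
obtained the same conclusion for the Baumslag groups $B_d(\Z/p\Z)$ and
$B_d(\Z)$, $d\ge3$, which are finitely presented metabelian groups containing
the corresponding wreath products.

In dimension two the answer depends on the characteristic. Erschler and Frisch
\cite{EF} showed that simple random walks on $B_2(\Z/p\Z)$ have trivial
boundary. For the torsion-free group, whose definition is recalled in Section
\ref{sec:prelim}, Erschler, Frisch and Rychnovsky proved the opposite. Our
purpose is to give a simpler proof of their theorem.

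\begin{thmA}[\cite{EFR}]
Let $\mu$ be a probability measure of finite entropy on $B_2(\Z)$ which is
irreducible, that is, whose support generates $B_2(\Z)$ as a group. Then the
Poisson boundary of $(B_2(\Z),\mu)$ is non-trivial.
\end{thmA}

The same paper associates a group $G_3(p)$ to a polynomial $p$ in three
variables, and introduces the condition below. All our polynomials are Laurent
polynomials with integer coefficients, and divisibility and irreducibility
refer to this ring. A polynomial is \emph{flat} if its coefficients lie in
$\{-1,0,1\}$.

\begin{definition}
A polynomial $p(x_1,\dots,x_k)$ has the \emph{spaced polynomial property} if,
for some integer $N\ge1$, no multiple of $p$ has the form
$u(x_1^N,\dots,x_k^N)$ with $u$ flat and non-zero.
\end{definition}

\begin{thmB}[\cite{EFR}]
If $p(x_1,x_2,x_3)$ has the spaced polynomial property, then the Poisson
boundary is non-trivial for every irreducible finite entropy measure on
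$G_3(p)$.
\end{thmB}

The proof of Theorem A in \cite{EFR} consists of an entropy estimate and of the
spaced polynomial property for $1+x+y$. The latter is obtained by expanding the
product of the nine polynomials $1+\zeta^ix+\zeta^jy$, where
$\zeta=e^{2\pi\sqrt{-1}/3}$, showing that this product would divide a
counterexample, and examining an extremal coefficient of the quotient. Another
route to this property is the gap theorem of Fan, Schmidt and Verbitskiy
\cite{FSV}; see Lind and Schmidt \cite[Theorem 1.5 and Corollary 1.7]{LS}. It
applies to irreducible polynomials $p$ that are \emph{atoral}, meaning that
their zeros on the unit torus have codimension at least two. There one
constructs a polynomial $h\notin(p)$ such that $h/p$ has an absolutely
convergent Fourier series, and then argues by integrality and rounding.

We replace this part of the proof by Lemma \ref{lem:bump}. It says that on the
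graph of \emph{any} smooth function $\lambda$ with $0<|\lambda|<1$, defined on
an open subset of a torus, no widely spaced flat polynomial other than $0$
vanishes identically. Its proof is a single integration, and Theorem A needs
the case $\lambda(z)=1+z$. The lemma can be viewed as an averaged form of the
dominant term argument used for one variable in \cite[Lemma 5.5]{EFR}. As in
\cite{FSV,LS}, the spacing comes from the tail of a summable Fourier series.
The new point is that summability is needed only on a half-space of exponents,
where any bump function provides it. Unlike \cite{EFR}, where $N=3$, we do not
compute the spacing, since its value plays no role.

The idea of the entropy estimate is not new. It is to condition on all
increments except for a set of binary choices, as in \cite{E} and
\cite[Section 3]{EFR}. We shorten the argument by working in affine
coordinates, counting last visits, and choosing a residue class by the
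pigeonhole principle. Cube independence along a map, subgroups of finite index,
combinations of convolution powers and the theorem on the range of a random
walk are then not needed. The whole proof of Theorem A is in Sections
\ref{sec:entropy} and \ref{sec:baumslag}. It relies only on the two classical
theorems stated in Section \ref{sec:prelim} and on the summability of the
Fourier coefficients of a smooth function.

Since Lemma \ref{lem:bump} uses nothing special about $1+z$, it also settles
the conjecture made in \cite[Question 1.2]{EFR}. An irreducible polynomial is a
\emph{generalized cyclotomic} if it divides $x^v-1$ for some non-zero
$v\in\Z^k$, where $x^v=x_1^{v_1}\cdots x_k^{v_k}$.

\begin{thmD}
An irreducible polynomial, in any number of variables, has the spaced
polynomial property if and only if it is not a generalized cyclotomic.
\end{thmD}

To our knowledge, the ``if'' part was previously available only in one variable
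and for atoral polynomials. Theorem C of \cite{EFR}, a structural result that
we neither use nor reprove, reduces linear groups of characteristic zero to the
groups $G_3(p)$. As pointed out there, the statement of Theorem D is what
remained in order to characterise the finitely generated linear groups that
admit a finitely supported symmetric random walk with non-trivial boundary.

\section{Preliminaries}\label{sec:prelim}

\subsection{The groups and their affine coordinates}

Put
$$
\delta=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
M_\alpha=\begin{pmatrix}1&0\\0&\alpha\end{pmatrix}.
$$
The group $B_2(\Z)$ is generated by $\delta$, $M_x$, $M_{1+x}$, $M_y$ and
$M_{1+y}$ over the field $\Q(x,y)$. The group $G_3(p)$ is generated by
$\delta$, $M_{x_1}$, $M_{x_2}$ and $M_{x_3}$ over the ring
$\Z[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]/(p)$. As in \cite[Definition 2.1]{EFR},
we take the ideal $(p)$ to be prime, so that this ring has a field of
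fractions. Remark \ref{rem:reducible} removes this assumption.

For a field $K$, let $\Aff(K)$ be the group of maps
$g\colon\xi\mapsto a(g)\xi+b(g)$, with $a(g)\in K^*$ and $b(g)\in K$. Sending
$\left(\begin{smallmatrix}1&\beta\\0&\alpha\end{smallmatrix}\right)$ to the map
$\xi\mapsto(\xi+\beta)/\alpha$ is an injective homomorphism, so we may regard
the groups above as subgroups of $\Aff(K)$. The map $a$ is a homomorphism to
$K^*$. If $X_i=Y_1\cdots Y_i$ and $X_0=e$, then
\begin{equation}\label{eq:product}
b(X_n)=\sum_{i=1}^n a(X_{i-1})\,b(Y_i).
\end{equation}

\subsection{Random walks and entropy}

We write $H$ for the Shannon entropy of a measure or of a random variable. The
Poisson boundary of an irreducible random walk $(G,\mu)$ is non-trivial exactly
when $G$ carries a non-constant bounded $\mu$-harmonic function. We use the
following two results.

\begin{entcrit}[\cite{D}, {\cite[Theorem 1.1]{KV}}]
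Let $\mu$ be a probability measure of finite entropy on a countable group. Its
Poisson boundary is non-trivial if and only if $\lim_n H(\mu^{*n})/n>0$.
\end{entcrit}

\begin{transience}[{\cite[Section 8]{Sp}}]
If the possible steps of a random walk on $\Z^3$ span $\R^3$, then with
positive probability the walk never returns to its starting point.
\end{transience}

Neither result requires symmetry or a moment condition.

\section{Signed sums and a lower bound for the entropy}\label{sec:entropy}

Let $G$ be a countable non-Abelian subgroup of $\Aff(K)$, and let
$\pi\colon a(G)\to\Z^3$ be a surjective homomorphism. We call a finite set
$S\subset a(G)$ \emph{$N$-spaced} if the points $\pi(s)$, $s\in S$, are
pairwise distinct and congruent to each other modulo $N$.

\begin{proposition}\label{prop:entropy}
Suppose that there is $N\ge1$ such that
\begin{equation}\label{eq:signed}
\sum_{s\in S}\pm s\ne0\quad
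\text{for every non-empty $N$-spaced set $S$ and every choice of signs.}
\end{equation}
Then every irreducible finite entropy measure $\mu$ on $G$ has non-trivial
Poisson boundary.
\end{proposition}

\begin{proof}
The support of $\mu$ contains two elements $f,g$ that do not commute. As in
\cite[Remark 3.8]{EFR}, put $g_0=fg$, $g_1=gf$ and $\Delta=\{g_0,g_1\}$. Then
$a(g_0)=a(g_1)$ and $b(g_0)\ne b(g_1)$. Let $Y_1,Y_2,\dots$ be independent with
law $\nu=\mu*\mu$, and put $X_i=Y_1\cdots Y_i$ and $Z_i=\pi(a(X_i))$. The
possible steps of the random walk $Z_i$ include $2\pi(a(h))$ for all
$h\in\supp\mu$, so they span $\R^3$. Hence the probability $\gamma$ that this
walk never returns to its starting point is positive.

Fix $n$. Call a time $i\in\{1,\dots,n\}$ \emph{marked} if $Y_i\in\Delta$ and
$Z_j\ne Z_i$ for all $j$ with $i<j\le n$. The second condition depends only on
$Y_{i+1},\dots,Y_n$, so $i$ is marked with probability at least
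$\nu(\Delta)\gamma$. We can therefore fix one of the $N^3$ cosets of $N\Z^3$ so
that the set $J$ of marked times $i$ with $Z_i$ in this coset satisfies
$$
\E|J|\ge\nu(\Delta)\gamma n/N^3 .
$$
The points $Z_i$, $i\in J$, are pairwise distinct. Thus the elements $a(X_i)$,
$i\in J$, are distinct and form an $N$-spaced set.

Now condition on $W=\bigl(J,(Y_i)_{i\le n,\,i\notin J}\bigr)$. Exchanging $g_0$
and $g_1$ at any times in $J$ changes none of the $a(X_j)$, and so it does not
change $W$. Hence, given $W$, all the $a(X_j)$ are fixed, and the increments
$Y_i=g_{\varepsilon_i}$, $i\in J$, are independent with law
$\nu(\,\cdot\mid\Delta)$. Let $\eta>0$ be the entropy of this law. By
\eqref{eq:product},
$$
b(X_n)=c+\frac{b(g_1)-b(g_0)}{a(g_0)}\sum_{i\in J}\varepsilon_i\,a(X_i),
$$
where $c$ depends only on $W$. By \eqref{eq:signed}, different vectors
$(\varepsilon_i)\in\{0,1\}^J$ give different values of $b(X_n)$. Therefore
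$$
H(\mu^{*2n})=H(X_n)\ge H(X_n\mid W)=\eta\,\E|J|
\ge\eta\,\nu(\Delta)\gamma n/N^3,
$$
and the entropy criterion applies.
\end{proof}

\section{Integration against a bump function. The Baumslag group}
\label{sec:baumslag}

Let $\T\subset\C$ be the unit circle, and let $dz$ denote the Haar probability
measure on $\T^d$. For $z\in\T^d$ and an integer $N$ we write
$z^N=(z_1^N,\dots,z_d^N)$. For Theorem A only the case $d=1$ is needed.

\begin{lemma}\label{lem:bump}
Let $U\subset\T^d$ be a non-empty open set, and let $\lambda\colon U\to\C$ be a
smooth function with $0<|\lambda|<1$. There is $N\ge1$ such that, for every
non-zero flat polynomial $u$ in $d+1$ variables, the function
$u(z^N,\lambda(z)^N)$ is not identically zero on $U$.
\end{lemma}

\begin{proof}
Take a smooth function $\psi$ with compact support in $U$ and integral $1$, and
put
$$
w(i,j)=\int_U\psi(z)\,z^i\lambda(z)^j\,dz,\qquad i\in\Z^d,\ j\ge0.
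$$
The function
$$
\frac{\psi(z)}{1-t\lambda(z)}=\sum_{j\ge0}\psi(z)\lambda(z)^j\,t^j,
\qquad (z,t)\in\T^d\times\T,
$$
extended by zero for $z\notin U$, is smooth, and $w(i,j)$ is its Fourier
coefficient at $(-i,j)$. Hence $\sum|w(i,j)|<\infty$, and we can choose $N$ so
large that
$$
\sum_{(i,j)\ne(0,0)}|w(Ni,Nj)|<1 .
$$
Dividing $u$ by one of its terms of least degree in the last variable, we may
assume that $u$ has constant term $1$ and contains no negative power of that
variable. Then
$$
\int_U\psi(z)\,u(z^N,\lambda(z)^N)\,dz=1+\sum\pm\,w(Ni,Nj)\ne0,
$$
where the sum runs over the exponents $(i,j)$ of the other terms of $u$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The group $G=B_2(\Z)$ is not Abelian. Each element of $a(G)$ has a unique
expression $x^i(1+x)^jy^k(1+y)^l$, and we let $\pi$ send it to $(i,j,k)$. Take
$N$ from Lemma \ref{lem:bump}, applied to $\lambda(z)=1+z$ on
$U=\{z\in\T: 0<|1+z|<1\}$. By Proposition \ref{prop:entropy}, it suffices to
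check \eqref{eq:signed}.

Suppose that $\sum_{s\in S}\pm s=0$ for a non-empty $N$-spaced set $S$. Divide
by an element of $S$ with the least exponent $k$. Now every term has
$(i,j,k)\in N\Z^3$ and $k\ge0$, and some term has $k=0$. As in
\cite[Lemma 5.9]{EFR}, set $y=0$. The terms with $k>0$ disappear, the powers of
$1+y$ become $1$, and the remaining terms have pairwise distinct $(i,j)$. We
obtain $u(x^N,(1+x)^N)=0$ in $\Q(x)$ with $u$ flat and non-zero, which
contradicts the choice of $N$.
\end{proof}

\section{The groups $G_3(p)$ and the spaced polynomial property}

Nothing in this section is needed for Theorem A.

\subsection{Proof of Theorem B}

Let $p$ have the spaced polynomial property with constant $N$, and let
$G=G_3(p)$. If $v\ne0$, then $p$ does not divide $x^{Nv}-1$, and so $x^v\ne1$
modulo $p$. Hence $G$ is not Abelian, and $\pi(x^v)=v$ defines an isomorphism
from $a(G)$ to $\Z^3$. A signed sum over a non-empty $N$-spaced set, divided by
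one of its terms, has the form $u(x_1^N,x_2^N,x_3^N)$ with $u$ flat and
non-zero. It is therefore non-zero modulo $p$, and Proposition
\ref{prop:entropy} applies. \qed

\subsection{Proof of Theorem D}

The logarithmic Mahler measure of a non-zero polynomial $p$ in $k$ variables is
the finite number $\mm(p)=\int_{\T^k}\log|p(z)|\,dz$. We use the following
result of Boyd and Smyth.

\begin{kronecker}[\cite{B,Sm}]
A non-zero polynomial $p$ with integer coefficients has $\mm(p)\ge0$. If
$\mm(p)=0$, then $p$ is, up to sign, the product of a monomial and of
one-variable cyclotomic polynomials evaluated at non-constant monomials.
\end{kronecker}

A generalized cyclotomic divides $x^{Nv}-1$ for some $v\ne0$ and all $N$, so it
does not have the spaced polynomial property. Every other irreducible
polynomial has $\mm(p)>0$, by the theorem just stated. Theorem D thus follows
from the next proposition.

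\begin{proposition}
Every non-zero polynomial $p$ with $\mm(p)>0$ has the spaced polynomial
property.
\end{proposition}

\begin{proof}
We use induction on the number of variables. If there are none, then $p$ is an
integer with $|p|\ge2$, and it does not divide $\pm1$. Otherwise denote the
variables by $x=(x_1,\dots,x_d)$ and $t$, where $d\ge0$. The Mahler measure is
additive under products, and the spaced polynomial property passes to
multiples, so we may assume that $p$ is irreducible. After multiplying by a
power of $t$, we have
$$
p=p_0(x)+p_1(x)t+\dots+p_r(x)t^r,\qquad p_0p_r\ne0 .
$$

Suppose first that $\mm(p_0)>0$. By induction, $p_0$ has the spaced polynomial
property with some constant $N$. If $p$ divided $u(x^N,t^N)$ with $u$ flat and
non-zero, then $p_0$ would divide the coefficient of the lowest power of $t$ in
$u(x^N,t^N)$. This coefficient is $u_0(x^N)$ with $u_0$ flat and non-zero,
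which is impossible.

Suppose now that $\mm(p_0)=0$, so that $r\ge1$. For $z\in\T^d$ with
$p_0(z)\ne0$, Jensen's formula gives
$$
\int_\T\log|p(z,t)|\,dt=\log|p_0(z)|+\sum_\rho\log\frac1{|\rho|},
$$
where $\rho$ runs over the roots of $p(z,\cdot)$ with $0<|\rho|<1$, counted
with multiplicity. Integrate over $z$. Since $\mm(p)>\mm(p_0)$, such a root
exists for a set of $z$ of positive measure. By Gauss's lemma $p$ is
irreducible in $\Q(x)[t]$, so the resultant of $p$ and $\partial p/\partial t$
is a non-zero polynomial in $x$. Hence for almost every $z\in\T^d$ all roots of
$p(z,\cdot)$ are simple. It follows that some $p(z,\cdot)$ has a simple root
$\rho$ with $0<|\rho|<1$.

The implicit function theorem extends this root to a smooth function $\lambda$
on a non-empty open set $U\subset\T^d$, with $0<|\lambda|<1$ and
$p(z,\lambda(z))=0$. (If $d=0$, then $U$ is a point.) Every multiple of $p$
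vanishes on the graph of $\lambda$, and Lemma \ref{lem:bump} gives the spaced
polynomial property.
\end{proof}

Theorems B and D together give the following.

\begin{corollary}\label{cor:all}
If $p(x_1,x_2,x_3)$ is irreducible and is not a generalized cyclotomic, then
every irreducible finite entropy measure on $G_3(p)$ has non-trivial Poisson
boundary.
\end{corollary}

\begin{remark}\label{rem:reducible}
Theorem B remains true when $(p)$ is not prime. Suppose that all irreducible
factors of $p\ne0$ are generalized cyclotomics. Then $p$ divides a product
$u=\prod_j(x^{v_j}-1)$ with all $v_j\ne0$. Replacing the $v_j$ by rapidly
increasing multiples makes $u$ flat, and $p$ divides $u(x^N)$ for every $N$. So
a non-zero $p$ with the spaced polynomial property has an irreducible factor
$q$ to which Corollary \ref{cor:all} applies. An irreducible finite entropy
measure on $G_3(p)$ projects to such a measure on the quotient $G_3(q)$, and
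non-constant bounded harmonic functions lift from the quotient.
\end{remark}

\end{document}
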